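# ASYMPTOTIC COMPLETENESS FOR NATURAL NONEQUILIBRIUM STATES

Claude

*Autonomous unpublished manuscript*

*Abstract. A finite quantum system is coupled to infinite reservoirs by a local force, possibly time dependent. Ruelle proved that the coupled system is isomorphic to the free reservoirs when commutators are integrable in time, both for the free and for the interacting evolution. We remove the assumption on the interacting evolution for reservoirs whose commutator function $k$ satisfies $\int t\,k(t)\,dt<\infty$. For a force of any strength, the reservoirs are then isomorphic to the algebra of those observables which leave the interaction region. Ruelle's conclusion holds if and only if finitely many commutators tend to zero, at any rate. It is also equivalent to an explicit inequality on bounded time intervals, and is therefore stable under perturbation. For a weak direct contact between reservoirs, $k(t)=O(t^{-2})$ suffices. Counterexamples show that both conditions on $k$ are sharp.*

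## 0 Introduction.

The scattering theory of $C^*$-dynamical systems was developed for the problem of return to equilibrium ([16], [4] Section 5.4). Ruelle [18] applied it to a finite system $\Sigma$, with algebra $\mathcal A_0$, in contact with reservoirs, with algebra $\mathcal A_>$. Let $(\breve\alpha^t)$ and $(\alpha^t)$ be the free and interacting evolutions of $\mathcal A=\mathcal A_0\otimes\mathcal A_>$, and let the force $h(t)$ lie in a finite dimensional space $\mathcal F\supset\mathcal A_0$. Ruelle's assumption **(A5)** is that

$$\int_{-\infty}^0\|[F,(\alpha^s)^{-1}E]\|\,ds<\infty,\qquad \int_{-\infty}^0\|[F,\breve\alpha^{-s}E_>]\|\,ds<\infty$$

for $F\in\mathcal F$, and for $E$, $E_>$ in dense subsets of $\mathcal A$, $\mathcal A_>$. His Theorem 1.6 concludes that the Møller limits exist in norm and give an isomorphism $\omega_t:\mathcal A\to\mathcal A_>$. When this conclusion holds we shall say that the force is *complete*.

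The first integral involves the interacting evolution over an infinite time, and Ruelle himself regarded such conditions as unverifiable in practice [19]. The recent account [6] still takes the Møller limit as a hypothesis. Apart from solvable models, the proofs of completeness known to us concern weakly perturbed free fields [3], [1], [8], [10], [5], [14]. They sum the Dyson series, and need bounds on multiple commutators of every order. Negative results are found in [13] and [2].

Our assumptions will concern the free reservoirs only. We keep the second half of (A5). Writing $k(t)$ for the norm of the commutator, at time difference $t$, of the reservoir operators which enter the force, we also ask that

$$\int_0^\infty t\,k(t)\,dt<\infty .$$

The reservoirs need not be free fields, no multiple commutators are used, and the force need not be small.

In Section 1 we show that $\omega_t$ is then always an isomorphism onto $\mathcal A_>$ from the algebra of observables which asymptotically commute with $\Sigma$ and with the force (Theorem 1.5). In Section 2 we obtain necessary and sufficient conditions for completeness, one of which involves only bounded time intervals (Theorem 2.4). In Section 3 we deduce that completeness is stable under perturbation, and that it holds for large classes of forces of arbitrary strength. In Section 4 we prove completeness for a weak direct contact when only $k(t)=O(t^{-2})$ is known (Theorem 4.2).

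Our moment condition does not follow from (A5), and one would like to replace it by $\int k<\infty$, which suffices for weak polynomial perturbations of a Fermi gas. Section 5 shows that this is impossible. Theorems 1.5 and 2.4 fail for every regular $k$ with infinite first moment, and Theorem 4.2 fails for every decay slower than $t^{-2}$. In particular, bounds $t^{-p}$ on the free commutators and $t^{-q}$ on the interacting ones ($p,q>0$) guarantee completeness exactly when $p>2$ or $q>1$. The case $q>1$ is Ruelle's.

Theorem 1.5 is modelled on the geometric description of scattering states in Hilbert space [17], [7]. Section 2 uses a quadratic inequality of the kind familiar from multiscale analysis. The resulting criterion is a relative of the synchronizing words which appear in the scattering theory of Markov chains [11], [9].

## 1 Assumptions (B).

**(B1)** *$\mathcal A=\mathcal A_0\otimes\mathcal A_>$, where $\mathcal A_0$ is the algebra of $n\times n$ matrices, $n\ge1$, and $\mathcal A_>$ is a unital $C^*$-algebra. The free evolution $\breve\alpha^t=\breve\alpha_0^t\otimes\breve\alpha_>^t$ is a strongly continuous group of automorphisms.*

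We regard $\mathcal A_0$ and $\mathcal A_>$ as subalgebras of $\mathcal A$. The case $n=1$ describes reservoirs in direct contact.

**(B2)** *The force is a continuous self-adjoint function $h:\mathbf R\to\mathcal A$, given by a finite sum*

$$h(t)=\sum_{j}Q_j(t)\otimes G_j(t),$$

*where $\|Q_j(t)\|\le1$ and the $G_j:\mathbf R\to\mathcal A_>$ are bounded and continuous.*

Put $V(t)=\breve\alpha^th(t)$, and define unitaries by $\partial_tu(s,t)=iu(s,t)V(t)$, $u(s,s)=1$. Then $u(r,s)u(s,t)=u(r,t)$. Let $W(s,t)A=u(s,t)Au(s,t)^*$. The interacting evolution is $\alpha^t=W(0,t)\breve\alpha^t$. As in [18] we write $\alpha(s,t)=(\alpha^s)^{-1}\alpha^t$ and $\breve\alpha(s,t)=\breve\alpha^{t-s}$, so that

$$W(s,t)=\breve\alpha^s\alpha(s,t)\breve\alpha^{-t}.\tag{1}$$

For $Z\in\mathcal A$ define the seminorm

$$|Z|_s=\sum_j\|[\breve\alpha^sG_j(s),Z]\| .$$

**(B3)** *For $E$ in a dense subset $\mathcal E_>$ of $\mathcal A_>$, the function $s\mapsto|E|_s$ is integrable on $(-\infty,0]$ and tends to $0$ as $s\to-\infty$.*

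The setting of [18] is the case of constant $G_j$, spanning the matrix elements of $\mathcal F$. There (B3) is the second half of (A5), because an integrable uniformly continuous function tends to $0$.

**(B4)** *There is a bounded measurable function $k$ with $\int_0^\infty t\,k(t)\,dt<\infty$ such that*

$$\sum_{i,j}\|[\breve\alpha^sG_i(s),\breve\alpha^tG_j(t)]\|\le k(|t-s|).$$

We assume (B1)–(B4) until the end of Section 3. The function

$$\kappa(L)=\int_{-\infty}^0ds\int_L^\infty dt\,k(t-s)=\int_L^\infty(t-L)k(t)\,dt$$

decreases to $0$ as $L\to\infty$.

Let $\mathcal U$ be the unitary group of $\mathcal A_0$, and let $PZ=\int_{\mathcal U}wZw^*\,dw$, where $dw$ is normalized Haar measure. Then $P$ is a contraction onto $\mathcal A_>$, and $[B,PZ]=P[B,Z]$ for $B\in\mathcal A_>$. In particular $|PZ|_s\le|Z|_s$. We also have $|w|_s=0$ for $w\in\mathcal U$, and $|ZZ'|_s\le|Z|_s\|Z'\|+\|Z\|\,|Z'|_s$.

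**1.1 Lemma.**

*Let $s\le t$, $Z\in\mathcal A$, $B\in\mathcal A_>$. The number $\|[u(s,t),Z]\|=\|W(s,t)Z-Z\|=\|W(t,s)Z-Z\|$ is bounded by each of*

$$\int_s^t\|[V(r),Z]\|dr,\quad\int_s^t\|[V(r),W(r,t)Z]\|dr,\quad\int_s^t\|[V(r),W(r,s)Z]\|dr.\tag{2}$$

*Furthermore*

$$\|[u(s,t),B]\|\le\int_s^t|B|_r\,dr,\qquad |u(s,t)|_p=|u(s,t)^*|_p\le\int_s^tk(|r-p|)\,dr.\tag{3}$$

To get (2), integrate

$$\partial_rW(s,r)Z=iW(s,r)[V(r),Z],\qquad\partial_rW(r,t')Z=-i[V(r),W(r,t')Z]$$

with $t'=t$ or $t'=s$. The first bound in (2) gives (3), since $\|[V(r),B]\|\le|B|_r$ and $|V(r)|_p\le k(|r-p|)$. ∎

For $0\le L\le\infty$ we introduce the sets of unitaries

$$\mathcal Y_L(a)=\mathcal U\cup\{u(r,a):a-L\le r\le a\},\qquad\mathcal X_L(a)=\mathcal U\cup\{u(a,r):a\le r\le a+L\}$$

and the seminorms

$$N^-_{a,L}(Z)=\sup_{Y\in\mathcal Y_L(a)}\|[Y,Z]\|,\qquad N^+_{a,L}(Z)=\sup_{X\in\mathcal X_L(a)}\|[X,Z]\|.$$

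The index $L$ is omitted when $L=\infty$.

**1.2 Lemma.**

*For $Z\in\mathcal A$ we have*

$$\|W(r,a)Z-PZ\|\le2N_a^-(Z)\ \ (r\le a),\qquad\|W(r,a)Z-PZ\|\le2N_a^+(Z)\ \ (r\ge a),\tag{4}$$

*and, if $L$ is finite,*

$$N_a^-(Z)\le3N^-_{a,L}(Z)+\int_{-\infty}^{a-L}|Z|_p\,dp,\qquad N_a^+(Z)\le3N^+_{a,L}(Z)+\int_{a+L}^\infty|Z|_p\,dp.\tag{5}$$

The two signs are treated alike, and we take the minus sign. Averaging over $\mathcal U$ gives $\|Z-PZ\|\le N^-_{a,L}(Z)$ for every $L$. Since $\|W(r,a)Z-Z\|\le N_a^-(Z)$, this proves (4).

For $r<a-L$ write $u(r,a)=u(r,a-L)u(a-L,a)$. The commutator of the second factor with $Z$ has norm at most $N^-_{a,L}(Z)$. For the first factor, (3) gives

$$\|[u(r,a-L),Z]\|\le2\|Z-PZ\|+\int_r^{a-L}|PZ|_p\,dp .$$

Adding these bounds proves (5). ∎

The presence of an observable $A$ in the interaction region is measured by

$$g_A(s,t)=\max\{\|[F,\alpha(s,t)A]\|:F\in\mathcal U\cup\{h(s)\}\}.$$

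By (1) and the second bound in (2),

$$N^-_{a,L}(W(a,t)\breve\alpha^tA)\le g_A(a,t)+\int_{a-L}^ag_A(s,t)\,ds.\tag{6}$$

**1.3 Proposition.**

*For $B\in\mathcal A_>$ the limit $\omega^-B=\lim_{s\to-\infty}W(0,s)B$ exists. If $A=\omega^-B$, then $W(s,0)A\to B$ and $g_A(s,0)\to0$ as $s\to-\infty$.*

This is Cook's argument, as in [18], and does not use (B4). For $r\le s$, (3) gives

$$\|W(0,r)B-W(0,s)B\|\le\int_r^s|B|_p\,dp.\tag{7}$$

The limit thus exists on $\mathcal E_>$, and by density on $\mathcal A_>$. Since $W(s,0)$ is isometric, $W(s,0)A\to B$. Hence $g_A(s,0)\le|B|_s+o(1)$, which tends to $0$ by (B3) and density. ∎

**1.4 Proposition.**

*If $T^{-1}\int_{-T}^0g_A(s,0)\,ds\to0$ as $T\to\infty$, then $W(s,0)A$ converges to an element of $\mathcal A_>$ as $s\to-\infty$.*

By (4), all $W(r,0)A$ with $r\le a$ lie within $2N_a^-(W(a,0)A)$ of a single element of $\mathcal A_>$. It is therefore enough to prove

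$$\liminf_{a\to-\infty}N_a^-(W(a,0)A)=0.\tag{8}$$

Given $\delta>0$, choose a linear combination $E$ of products $wE'$, with $w\in\mathcal U$ and $E'\in\mathcal E_>$, such that $\|A-E\|\le\delta$. For $p<a<0$, (3) gives

$$|W(a,0)E|_p\le|E|_p+2\|E\|\int_a^0k(r-p)\,dr .$$

Applying (5) to $W(a,0)E$ and returning to $A$, we find

$$N_a^-(W(a,0)A)\le3N^-_{a,L}(W(a,0)A)+8\delta+\int_{-\infty}^{a-L}|E|_p\,dp+2\|E\|\kappa(L).$$

For fixed $L$, the mean of the first term over $a\in[-T,0]$ tends to $0$ by (6), so its lower limit is $0$. The left-hand side of (8) is thus at most $8\delta+2\|E\|\kappa(L)$. Let $L\to\infty$, then $\delta\to0$. ∎

These results combine into a form of Ruelle's theorem with no assumption on the interacting evolution.

**1.5 Theorem.**

*Assume (B1)–(B4), and let $\mathcal S_t$ be the $C^*$-algebra of all $A\in\mathcal A$ such that $g_A(s,t)\to0$ as $s\to-\infty$. There is a $*$-isomorphism $\omega_t:\mathcal S_t\to\mathcal A_>$ such that, in norm,*

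$$\lim_{s\to-\infty}\breve\alpha(t,s)\alpha(s,t)A=\omega_tA\qquad(A\in\mathcal S_t),$$

$$\lim_{s\to-\infty}\alpha(t,s)\breve\alpha(s,t)B=\omega_t^{-1}B\qquad(B\in\mathcal A_>),$$

*and $\omega_t\alpha(t,\tau)=\breve\alpha(t,\tau)\omega_\tau$. The algebra $\mathcal S_t$ is unchanged if one only requires $g_A(s,t)\to0$ in Cesàro mean.*

Take first $t=0$. If $g_A(s,0)\to0$ in mean, Proposition 1.4 gives $W(s,0)A\to B\in\mathcal A_>$, hence $A=\omega^-B$. Together with Proposition 1.3, this shows that both definitions of $\mathcal S_0$ give the range of the isometric $*$-morphism $\omega^-$. It also shows that $\omega_0=\lim W(s,0)$ is the inverse of $\omega^-$.

For general $t$ we have $\mathcal S_t=\alpha(t,0)\mathcal S_0$. We put $\omega_t=\breve\alpha^{-t}\omega_0\alpha(0,t)$, and the assertions follow from (1). ∎

Thus $h$ is complete exactly when $\mathcal S_0=\mathcal A$. Even without (B4), Proposition 1.3 shows that $h$ is complete as soon as $W(s,0)A$ converges to an element of $\mathcal A_>$ for every $A$.

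## 2 A criterion in finite time.

For $a\le b$ define

$$\Theta_L(a,b)=\sup\{\|[Y,W(a,b)X]\|:Y\in\mathcal Y_L(a),\ X\in\mathcal X_L(b)\},\qquad\Theta=\Theta_\infty .$$

The number $\Theta_L(a,b)$ depends only on the force during $[a-L,b+L]$. We shall compare it with the bounded continuous function

$$g(s,t)=\max\{\|[F,\alpha(s,t)F']\|:F\in\mathcal U\cup\{h(s)\},\ F'\in\mathcal U\cup\{h(t)\}\}.$$

For $Y\in\mathcal Y(a)$ and $X\in\mathcal X(b)$ write $Y_p=W(p,a)Y$ and $X_q=W(q,b)X$. Since $\|[Y_p,X_p]\|$ does not depend on $p$,

$$\Theta_L(a,b)=\sup_{X\in\mathcal X_L(b)}N^-_{a,L}(X_a)=\sup_{Y\in\mathcal Y_L(a)}N^+_{b,L}(Y_b).$$

If $p\ge a$, then $Y_p$ has the form $u(a,p)^*w\,u(a,p)$ or $u(a,p)^*u(r,p)$. Hence (3) gives, for $B\in\mathcal A_>$,

$$|Y_p|_s\le2\int_{-\infty}^pk(|r-s|)\,dr,\qquad\|[Y_p,B]\|\le2\int_{-\infty}^p|B|_r\,dr.\tag{9}$$

If $q\le b$, then $X_q$ has the form $u(q,b)w\,u(q,b)^*$ or $u(q,r)u(q,b)^*$. It satisfies the same bounds, with integrals over $[q,\infty)$. Consequently, for $a\le p\le q\le b$,

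$$\|[Y_p,PX_q]\|,\ \ \|[PY_p,X_q]\|,\ \ \|[PY_p,PX_q]\|\ \le\ 4\kappa(q-p).\tag{10}$$

The third bound follows from the first by applying $P$.

**2.1 Lemma.**

*Let $L$ be finite, and put $\bar g(t)=\max_{a-L\le s\le a}g(s,t)$. Then*

$$\Theta(a,b)\le9\,\Theta_L(a,b)+8\kappa(L),\tag{11}$$

$$\Theta_L(a,b)\le(1+L)\Big(\bar g(b)+\int_b^{b+L}\bar g(t)\,dt\Big).\tag{12}$$

For $X\in\mathcal X_L(b)$, (5) and (9) give $N_a^-(X_a)\le3\Theta_L(a,b)+2\kappa(L)$. This says that $N^+_{b,L}(Y_b)$ has the same bound for every $Y\in\mathcal Y(a)$. A second use of (5) and (9) gives

$$N_b^+(Y_b)\le3\big(3\Theta_L(a,b)+2\kappa(L)\big)+2\kappa(L),$$

which is (11).

Now let $Y\in\mathcal Y_L(a)$. By (6), $\|[Y,W(a,b)w]\|\le(1+L)\bar g(b)$ for $w\in\mathcal U$, and

$$\|[Y_t,V(t)]\|=\|[Y,W(a,t)V(t)]\|\le(1+L)\bar g(t).$$

The third bound in (2) gives $\|[Y_b,u(b,r)]\|\le\int_b^r\|[Y_t,V(t)]\|dt$, and (12) follows. ∎

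The next inequality holds whatever the force does between the times $b$ and $c$.

**2.2 Lemma.**

*If $a\le b\le c\le d$, then*

$$\Theta(a,d)\le8\,\Theta(a,b)\,\Theta(c,d)+12\,\kappa\Big(\frac{c-b}2\Big).$$

Take $Y\in\mathcal Y(a)$ and $X\in\mathcal X(d)$. Put $m=(b+c)/2$, $Y'=PY_b$ and $X'=PX_c$. By (4),

$$\|Y_m-Y'\|\le2\Theta(a,b),\qquad\|X_m-X'\|\le2\Theta(c,d).$$

We use the identity

$$[Y_m,X_m]=[Y_m-Y',X_m-X']+[Y',X_m]+[Y_m,X']-[Y',X'].\tag{13}$$

The first term on the right has norm at most $8\Theta(a,b)\Theta(c,d)$. By (10), each of the other three has norm at most $4\kappa((c-b)/2)$. ∎

**2.3 Proposition.**

*Let $\theta=\sup_T\inf\{\Theta(a,b):a\le b\le-T\}$. If $\theta<1/8$, then $\theta=0$ and $h$ is complete.*

Let $\theta'>\theta$. Given $T$, choose $c\le d\le-T$ with $\Theta(c,d)<\theta'$. Then choose $a\le b$, with $c-b$ as large as we like, such that $\Theta(a,b)<\theta'$. Lemma 2.2 gives $\theta\le8\theta'^2$. Hence $\theta\le8\theta^2$, and so $\theta=0$.

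Let $A=wE$ with $w\in\mathcal U$ and $E\in\mathcal E_>$. For $a\le b\le0$ and $Y\in\mathcal Y(a)$, (4) and (9) give

$$\|[Y,W(a,0)A]\|=\|[Y_0,A]\|\le2\|E\|\,\|Y_0-PY_b\|+\|[PY_b,E]\|\le4\|E\|\Theta(a,b)+2\int_{-\infty}^b|E|_r\,dr .$$

Since $\theta=0$, this proves (8). Thus $W(s,0)A$ converges to an element of $\mathcal A_>$. Such $A$ span a dense subspace of $\mathcal A$, so $h$ is complete. ∎

**2.4 Theorem.**

*Assume (B1)–(B4), and fix a finite $L\ge0$ with $\kappa(L)\le1/140$. The following are equivalent.*

*(a) The force is complete.*

*(b) For each $t$, $g(s,t)\to0$ as $s\to-\infty$.*

*(c) There are $a_i\le b_i$, with $b_i\to-\infty$, such that $\Theta_L(a_i,b_i)<1/140$.*

*If the $G_j$ are constant and $\int_{-\infty}^0|s|\,|E|_s\,ds<\infty$ for $E\in\mathcal E_>$, these conditions are also equivalent to*

*(d) Assumption (A5) holds with $\mathcal F=\mathcal A_0\otimes\mathrm{span}\{1,G_1,G_2,\dots\}$.*

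If (a) holds, then $\mathcal S_t=\mathcal A$. This gives (b), because $\mathcal A_0$ is finite dimensional. If (b) holds, then (12) and dominated convergence give $\Theta_L(a,b)\to0$ as $a\to-\infty$ for each $b$, hence (c). If (c) holds, then (11) gives $\theta\le17/140<1/8$, and (a) follows from Proposition 2.3.

Under (d), $g_E(\cdot,0)$ is integrable for a dense set of $E$, so Theorem 1.5 gives (a). Conversely, under (a) the set $\omega^-\mathcal E_>$ is dense in $\mathcal A$. For $E\in\mathcal E_>$, (7) gives $\|W(s,0)\omega^-E-E\|\le\int_{-\infty}^s|E|_p\,dp$. Hence, for $F\in\mathcal F$,

$$\|[F,(\alpha^s)^{-1}\omega^-E]\|\le C_F|E|_s+2\|F\|\int_{-\infty}^s|E|_p\,dp .$$

The right-hand side is integrable on $(-\infty,0]$, which proves (d). ∎

**2.5 Corollary.**

*A time independent force is complete if and only if there is one $T\ge0$ such that*

$$\|[F,\alpha^tF']\|<\frac1{140(1+L)^2}\qquad\text{for }F,F'\in\mathcal U\cup\{h\},\quad T\le t\le T+2L .$$

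Here $g(s,t)$ depends only on $t-s$. The condition is necessary by (b). By (12) it gives $\Theta_L(a,a+T)<1/140$ for every $a$, hence (c). ∎

## 3 Nonequilibrium states and their stability.

Let $\sigma$ be an $(\breve\alpha^t)$-invariant state, for instance a product of KMS states at different temperatures. Theorem 1.5 gives

$$\rho_t(A)=\lim_{s\to-\infty}\sigma(\alpha(s,t)A)=\sigma(\omega_tA)\qquad(A\in\mathcal S_t).$$

For a complete force this is the natural nonequilibrium state of [18].

**3.1 Discussion of the assumptions.**

For the free Fermi gas on $\mathbf Z^d$, with constant even local $G_j$, one has $k(t)=O(t^{-d/2})$. Thus (B3) and (B4) hold if $d\ge5$. They hold in every dimension if the $G_j$ are even polynomials in fields whose test functions are smooth in momentum space and vanish near the critical points of the dispersion law.

They also hold for every spin system with bounded interactions of finite range, provided the contact moves fast enough. Suppose the $G_j(t)$ are supported within a fixed distance of the point $tv$, where $|v|$ exceeds the Lieb–Robinson velocity. Then $k(t)$, and $|E|_s$ for local $E$, decay exponentially [12].

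When $n>1$, some condition like (b) or (c) is unavoidable. Suppose that $\mathcal A_>$ is an infinite tensor product of $2\times2$ matrix algebras. Its projections have dyadic rational trace, while $\mathcal A$ has a projection of trace $1/n$. Unless $n$ is a power of $2$, no force is complete.

**3.2 Corollary.**

*Fix constant $G_j$ satisfying (B3) and (B4). Let $\mathcal H$ be the set of forces (B2) built from them, with the topology of locally uniform convergence. Suppose that some $h_0\in\mathcal H$ is complete.*

*(i) There are a compact interval $I$ and $\delta>0$ such that $h\in\mathcal H$ is complete whenever $\int_I\|h(t+r_i)-h_0(t)\|dt\le\delta$ for a sequence $r_i\to-\infty$.*

*(ii) If $h_0$ is constant or periodic, every $h\in\mathcal H$ with $\sup_t\|h(t)-h_0(t)\|$ small enough is complete.*

*(iii) The complete forces form a dense $G_\delta$ in $\mathcal H$.*

The same $L$ serves for all of $\mathcal H$. For two forces one has $\|u(s,t)-u'(s,t)\|\le\int_s^t\|h-h'\|$, and therefore

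$$|\Theta_L(a,b)-\Theta_L'(a,b)|\le4\int_{a-L}^{b+L}\|h-h'\|.$$

Replacing $h$ by $h(\cdot+r)$ replaces $u(s,t)$ by $\breve\alpha^{-r}u(s+r,t+r)$, hence $\Theta_L(a,b)$ by $\Theta_L(a+r,b+r)$.

Choose $a\le b$ with $\Theta_L(a,b)<1/140$ for $h_0$, and put $I=[a-L,b+L]$. Then (i) follows from condition (c), and (ii) is a special case of (i). Condition (c) is a countable intersection of open conditions. It holds for every force which agrees with $h_0$ in the distant past, and these forces are dense. ∎

The linear response formula of [18], Section 4, presupposes that the perturbed nonequilibrium states exist. Near a complete time independent force, (ii) proves that they do.

In the next corollary there is no hypothesis on the interacting evolution. Outside the stated intervals the force may have any strength.

**3.3 Corollary.**

*Assume (B1)–(B4), take $L$ as in Theorem 2.4, and let $r_i\to-\infty$. The force is complete in each of the following cases.*

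*(i) $n=1$, and $\int_{r_i-L}^{r_i+L}\|h(t)\|dt\le1/10$ for all $i$.*

*(ii) $h(r_i+t)=\chi(t)S$ for $-L\le t\le\eta+L$ and all $i$. Here $S$ is a self-adjoint unitary with $S\mathcal A_0S\subset\mathcal A_>$, for instance the exchange of $\Sigma$ with a spin of a reservoir. The number $\eta>0$ is so small that $\|\breve\alpha^tS-S\|\le10^{-3}$ on $[0,\eta]$, and $\chi\ge0$ is supported in $[0,\eta]$ with integral $\pi/2$.*

In case (i), the bound $\|[Y,X]\|\le2\|Y-1\|\,\|X-1\|$ gives $\Theta_L(r_i,r_i)\le2(1/20)^2<1/140$.

In case (ii), $\mathcal Y_L(r_i)=\mathcal X_L(r_i+\eta)=\mathcal U$. The unitary $u(r_i,r_i+\eta)$ is within $10^{-3}\pi/2$ of $\exp(i\frac\pi2\breve\alpha^{r_i}S)=i\breve\alpha^{r_i}S$, and the latter conjugates $\mathcal A_0$ into $\mathcal A_>$. Hence $\Theta_L(r_i,r_i+\eta)\le2\pi\cdot10^{-3}<1/140$. ∎

## 4 Weak contacts at the critical rate.

In this section $n=1$. We keep (B1)–(B3), and replace (B4) by the scale invariant condition

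$$\|[V(s),V(t)]\|\le\frac{\epsilon}{(t-s)^2},\qquad\epsilon=\frac1{1100}.\tag{14}$$

For intervals $I=[r,a]$ and $J=[d,e]$ with $r<a<d<e$, put

$$\mu(I,J)=\|[u(r,a),W(a,d)u(d,e)]\|,\qquad\gamma(I,J)=\int_I\int_J\frac{dt\,ds}{(t-s)^2}.$$

Write $Y_p=W(p,a)u(r,a)$ and $X_q=W(q,d)u(d,e)$. Then, for every $p$,

$$\mu(I,J)=\|[Y_p,X_p]\|=\|Y_e-Y_d\|=\|X_r-X_a\|.\tag{15}$$

**4.1 Lemma.**

*The function $M(x)=\sup\{\mu(I,J):\gamma(I,J)\le x\}$ tends to $0$ as $x\to0$.*

At first restrict the supremum to intervals contained in $[-R,R]$. Cutting $J$ into two parts with equal $\gamma$ and using (15), we get $M(2x)\le2M(x)$.

Let $\ell(D)=-\log(1-\exp(-D))$ and $\xi(t)=\log\frac{t-r}{e-t}$. For $r<p<q<e$, integration gives

$$\gamma([r,p],[q,e])=\log\frac{(q-r)(e-p)}{(q-p)(e-r)}=\ell(\xi(q)-\xi(p)).$$

For $a\le p<q\le d$ we have $Y_p=u(a,p)^*u(r,p)$ and $X_q=u(q,e)u(q,d)^*$. Two applications of the first bound in (2) then give

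$$\|[Y_p,X_q]\|\le4\epsilon\,\ell(\xi(q)-\xi(p)).$$

Suppose that $\gamma(I,J)\le\ell(4D)$, that is, $\xi(d)-\xi(a)\ge4D$. Choose $a<b<m<c<d$ equally spaced in the variable $\xi$. Then $\gamma(I,[b,m])$ and $\gamma([m,c],J)$ are at most $\ell(D)$. By (15), $\|Y_m-Y_b\|$ and $\|X_m-X_c\|$ are at most $M(\ell(D))$. Identity (13), with $Y'=Y_b$ and $X'=X_c$, now gives

$$M(\ell(4D))\le2M(\ell(D))^2+12\epsilon\,\ell(D).\tag{16}$$

Take $\exp(-D)=15/16$, so that $\ell(D)=\log16$ and $\ell(4D)\ge\log4$. The number $M_0=M(\log16)$ satisfies

$$M_0\le2M(\log4)\le4M_0^2+24\epsilon\log16<4M_0^2+\frac1{16}.$$

Hence $M_0\ne1/8$. The same holds when $V$ is replaced by $\lambda V$, $0\le\lambda\le1$. For fixed $R$, $M_0$ is continuous in $\lambda$ and vanishes at $\lambda=0$. Therefore $M_0<1/8$.

Letting $R\to\infty$, we obtain (16) and $M_0\le1/8$ without restriction on the intervals. Letting $D\to\infty$ in (16) gives $M(0+)\le2M(0+)^2$. Since $M(0+)\le1/8$, it follows that $M(0+)=0$. ∎

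**4.2 Theorem.**

*If $n=1$, and (B1)–(B3) and (14) hold, the force is complete.*

*In particular, let $h=h^*$ satisfy $\int_0^\infty\|[h,\breve\alpha^tE]\|dt<\infty$ for a dense set of $E$, and $\|[h,\breve\alpha^th]\|\le Ct^{-2}$. Then the constant force $\lambda h$ is complete whenever $\lambda^2C\le1/1100$.*

Let $E\in\mathcal E_>$ and $r<a<b<0$. By (15) and (3),

$$\|W(r,0)E-W(a,0)E\|=\|[Y_0,E]\|\le2\|E\|\,\mu([r,a],[b,0])+2\int_{-\infty}^b|E|_s\,ds .$$

Choose $b$ so that the last term is small. We have $\gamma([r,a],[b,0])\le|b|/(b-a)$. By Lemma 4.1 the first term thus tends to $0$ as $a\to-\infty$, uniformly in $r$. Hence $W(s,0)E$ converges, and by density so does $W(s,0)A$ for every $A$. ∎

## 5 Sharpness of the assumptions.

In the three examples below $n=1$, and the force is a scalar multiple of one fixed operator, as in the setting of [18]. Assumptions (B1)–(B3) hold in each.

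The first example shows that the first moment in (B4) is the exact threshold. It uses a bound state which is led slowly to the edge of the continuous spectrum. The idea that slow variation of a potential can destroy completeness is due to Yafaev [21].

**5.1 Proposition.**

*Let $k_0>0$ on $[1,\infty)$, with $t^2k_0(t)$ nonincreasing, $t^3k_0(t)$ nondecreasing, and $\int_1^\infty t\,k_0(t)\,dt=\infty$. (An example is $k_0(t)=t^{-2}(1+\log t)^{-1}$.) There are a free Fermi gas with $k(t)=O(k_0(t))$ and a force such that $\mathcal S_t=\mathcal A$ for all $t$, although the force is not complete.*

Put $L_j=2^j$, and

$$\nu(x)=\sum_{j\ge0}L_j^4k_0(L_j)\,x^3\exp(-L_jx)\qquad(x>0).$$

This function is smooth and positive. The integrals $\int\nu$ and $\int\nu/x$ are finite, while $\int\nu/x^2=\sum L_j^2k_0(L_j)=\infty$.

Let $H$ be multiplication by $x$ on $L^2((0,\infty),\nu\,dx)$, and let $f$ be the constant function $1$. For $t\ge1$, the two monotonicity conditions give

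$$|(f,e^{itH}f)|\le6\sum_{L_j\le t}t^{-4}L_j^4k_0(L_j)+6\sum_{L_j>t}k_0(L_j)\le20\,k_0(t).$$

On the CAR algebra put $\breve\alpha^ta^*(\varphi)=a^*(e^{itH}\varphi)$ and $G=a^*(f)a(f)$. Since $[G,a^*(\varphi)]=(f,\varphi)a^*(f)$, we have $\|[G,\breve\alpha^tG]\|=O(k_0(t))$. Assumption (B3) holds for polynomials in fields with $\varphi\in C_c^\infty(0,\infty)$.

Take $h(-T)=-\lambda(T)G$ for $T\ge0$, and $h$ constant at positive times. Then $\alpha(-T,0)a^*(\varphi)=a^*(S_T\varphi)$, where

$$\partial_TS_T=iH_{\lambda(T)}S_T,\qquad S_0=1,\qquad H_\lambda=H-\lambda(f,\cdot)f .$$

It suffices to arrange that

$$(f,S_T\varphi)\to0\ \text{ for all }\varphi,\qquad e^{-iTH}S_T\varphi\ \text{ diverges for some }\varphi.\tag{17}$$

We may use a step function $\lambda$. Indeed, an integrable change of $\lambda$ makes it continuous. Such a change multiplies $S_T$ on the right by unitaries which converge in norm, and this preserves (17).

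For $y>0$ define $\lambda$ by $1/\lambda=\int\nu(x)(x+y)^{-1}dx$. Then $H_\lambda$ has the eigenvalue $-y$, with a positive unit eigenvector $\psi$ proportional to $(x+y)^{-1}$. By the Aronszajn–Donoghue theorem ([20], Chapter 12), the singular spectral measure of $H_\lambda$ is carried by the real $z$ with $\int\nu(x)(x-z-i0)^{-1}dx=1/\lambda$. This boundary value is nonreal for $z>0$ and strictly increasing for $z\le0$, so the only such point is $-y$. The Kato–Rosenblum theorem on trace class perturbations ([15], Theorem XI.8) now shows that $e^{-iTH}e^{iTH_\lambda}\chi$ converges for every $\chi\perp\psi$.

The vector $\psi$ is a $C^1$ function of $y$. Since $\int\nu/x^2=\infty$, it tends weakly to $0$ as $y\to0$. Subdividing dyadic intervals finely enough, we find $y_j\downarrow0$, $j\ge1$, such that the corresponding vectors satisfy $\sum\|\psi_{j+1}-\psi_j\|^2<\infty$. Then $c=\prod(\psi_j,\psi_{j+1})>0$. The corresponding $\lambda_j$ decrease.

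Consider a solution which equals $e^{iTH}\varphi$ at time $T$, with $\varphi\in C_c^\infty(0,\infty)$. Whatever values in $[0,\lambda_1]$ the function $\lambda$ takes later, Duhamel's formula keeps this solution within $\lambda_1\|f\|\int_T^\infty|(f,e^{itH}\varphi)|dt$ of the free one. Combining this with the convergence above, and using density, we obtain:

> $(*)$ Let $\chi\perp\psi_j$ and $\delta>0$. If $\lambda$ is held at $\lambda_j$ long enough, the solution issued from $\chi$ satisfies $|(f,\chi(T))|\le\delta$ from the end of that period on, whatever values in $[0,\lambda_1]$ the function $\lambda$ takes afterwards.

Let $\varphi_1=\psi_1,\varphi_2,\dots$ be dense in the unit sphere. We set $\lambda=\lambda_j$ on $[T_j,T_{j+1})$, where $T_1=0$ and the other $T_j$ are chosen inductively. Given $T_j$, write

$$S_{T_j}\varphi_l=b_{lj}\psi_j+\chi_{lj},\qquad\chi_{lj}\perp\psi_j\qquad(l\le j).$$

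Take $T_{j+1}\ge T_j+1$ so large that $(*)$ applies to these $\chi_{lj}$ with $\delta=1/j$, and also

$$|(\psi_{j+1},e^{i(T_{j+1}-T_j)H_{\lambda_j}}\chi_{1j})|\le2^{-j-1}c .$$

The last requirement can be met by the Riemann–Lebesgue lemma.

For $l\le j$ and $T_{j+1}\le T\le T_{j+2}$ we then have

$$|(f,S_T\varphi_l)|\le1/j+|(f,\psi_{j+1})|+\|f\|\,\|\psi_j-\psi_{j+1}\|.$$

The right-hand side tends to $0$, which gives the first half of (17).

Also $|b_{1,j+1}|\ge(\psi_j,\psi_{j+1})|b_{1j}|-2^{-j-1}c$, so that $|b_{1j}|\ge c/2$ for all $j$. If $e^{-iTH}S_T\psi_1$ had a limit $\varphi$, we would get $|b_{1j}|\le(\psi_j,|\varphi|)+o(1)\to0$. This contradiction gives the second half of (17). ∎

The second example shows that, at the rate $t^{-2}$, Ruelle's integrability condition cannot be relaxed even to $O(1/t)$.

**5.2 Proposition.**

*There is a time independent force $h$ which is not complete, although $\|[h,\breve\alpha^th]\|=O(t^{-2})$, and $\|[h,\alpha^tE]\|=O(t^{-1})$ as $t\to\infty$ for a dense set of $E$.*

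Let $\mathcal B$ be the algebra of a chain of spins $1,2,\dots$, and let $S_j\in\mathcal B$ exchange the spins $j$ and $j+1$. Let $\mathcal A$ consist of the continuous functions $\mathbf R\to\mathcal B$ which tend to a scalar as $|x|\to\infty$, with $(\breve\alpha^tA)(x)=A(x-t)$. Choose a continuous $\chi\ge0$, supported in $[1,2]$, with integral $\pi/2$, and put

$$h(x)=\sum_{j\ge1}2^{-j}\chi(2^{-j}x)S_j .$$

Then $\|h(x)\|\le C/|x|$. The commutator $[h(x),h(y)]$ vanishes unless $x$ and $y$ lie in adjacent dyadic intervals, in which case $|x-y|\le3\min(x,y)$. This gives the bound $O(t^{-2})$.

Let $E$ be constant outside a compact set $K$, with values in the algebra of finitely many spins. Such $E$ are dense, and $|E|_s=0$ for large negative $s$, so (B3) holds. Since $W(s,t)$ acts pointwise in $x$,

$$\|[h,\alpha^tE]\|=\|[V(-t),W(-t,0)E]\|\le2\|E\|\sup_{x\in K}\|h(x+t)\|=O(t^{-1}).$$

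At $x=0$, however, $u(-2^{j+1},0)=i^jS_j\cdots S_1$. This carries spin $1$ to spin $j+1$. Hence $W(s,0)E$ has no limit if $E(0)$ is a nonscalar observable of the first spin. ∎

The last example shows that the rate in Theorem 4.2 is optimal.

**5.3 Proposition.**

*Let $\phi\ge1$ be nondecreasing and unbounded. There are a free Fermi gas and $h=h^*$, with $\|[h,\breve\alpha^th]\|=O(\phi(t)t^{-2})$, such that the constant force $\lambda h$ is complete for no real $\lambda\ne0$.*

Let $H=\bigoplus_{j\ge1}2^{-j}x$ on $\bigoplus_{j\ge1}L^2(0,1)$. Let $f_j$ be a fixed unit vector $f\in C_c^\infty(0,1)$, placed in the $j$-th summand. Put

$$h=\sum_j2^{-j}c_j\,a^*(f_j)a(f_j),\qquad c_j=\min\big(j,\phi(2^{j/2})\big)^{1/2}.$$

Assumption (B3) holds for polynomials in fields whose test functions have finitely many nonzero components, each in $C_c^\infty(0,1)$.

Terms with different $j$ commute at all times. Hence, with $y_j=2^{-j}t$,

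$$t^2\|[h,\breve\alpha^th]\|\le C\sum_jc_j^2\,y_j^2(1+y_j)^{-3}.$$

The terms with $2^j\le t^2$ have $c_j^2\le\phi(t)$, and contribute $O(\phi(t))$. The others have $c_j^2y_j^2\le j2^{-j}$, and contribute $O(1)$.

Given $\lambda\ne0$, choose $j$ with $|\lambda|c_j>2$. The operator $x+\lambda c_j(f,\cdot)f$ has norm greater than $1$ and essential spectrum $[0,1]$. It therefore has a unit eigenvector $\psi$, which we place in the $j$-th summand. The projection $A=a^*(\psi)a(\psi)$ is invariant under the interacting evolution, so $W(s,0)A=\breve\alpha^sA$. This has norm $1$, and tends strongly to $0$ in the Fock representation. Hence it has no limit in norm. ∎

## References.

[1] V.V. Aizenstadt and V.A. Malyshev. "Spin interaction with an ideal Fermi gas." J. Statist. Phys. **48**, 51–68 (1987).

[2] Z. Ammari. "Non-existence of the Møller morphism for the spin fermion dynamical system." Preprint mp_arc 02-195 (2002).

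[3] D.D. Botvich and V.A. Malyshev. "Unitary equivalence of temperature dynamics for ideal and locally perturbed Fermi-gas." Commun. Math. Phys. **91**, 301–312 (1983).

[4] O. Bratteli and D.W. Robinson. *Operator algebras and quantum statistical mechanics II.* 2nd ed., Springer, Berlin, 1997.

[5] H.D. Cornean, V. Moldoveanu and C.-A. Pillet. "On the steady state correlation functions of open interacting systems." Commun. Math. Phys. **331**, 261–295 (2014).

[6] J. Dereziński, V. Jakšić and C.-A. Pillet. "Miniatures on open quantum systems." arXiv:2601.20373 (2026).

[7] V. Enss. "Asymptotic completeness for quantum mechanical potential scattering I." Commun. Math. Phys. **61**, 285–291 (1978).

[8] J. Fröhlich, M. Merkli and D. Ueltschi. "Dissipative transport: thermal contacts and tunnelling junctions." Ann. Henri Poincaré **4**, 897–945 (2003).

[9] R. Gohm, B. Kümmerer and T. Lang. "Non-commutative symbolic coding." Ergodic Theory Dynam. Systems **26**, 1521–1548 (2006).

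[10] V. Jakšić, Y. Ogata and C.-A. Pillet. "The Green–Kubo formula for locally interacting fermionic open systems." Ann. Henri Poincaré **8**, 1013–1036 (2007).

[11] B. Kümmerer and H. Maassen. "A scattering theory for Markov chains." Infin. Dimens. Anal. Quantum Probab. Relat. Top. **3**, 161–176 (2000).

[12] E.H. Lieb and D.W. Robinson. "The finite group velocity of quantum spin systems." Commun. Math. Phys. **28**, 251–257 (1972).

[13] H. Maassen. "On the invertibility of Møller morphisms." J. Math. Phys. **23**, 1848–1851 (1982).

[14] H. Maassen and D. Botvich. "A Galton–Watson estimate for Dyson series." arXiv:2607.03235 (2026).

[15] M. Reed and B. Simon. *Methods of modern mathematical physics III: Scattering theory.* Academic Press, New York, 1979.

[16] D.W. Robinson. "Return to equilibrium." Commun. Math. Phys. **31**, 171–189 (1973).

[17] D. Ruelle. "A remark on bound states in potential-scattering theory." Nuovo Cimento **A 61**, 655–662 (1969).

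[18] D. Ruelle. "Natural nonequilibrium states in quantum statistical mechanics." J. Statist. Phys. **98**, 57–75 (2000).

[19] D. Ruelle. "How should one define entropy production for nonequilibrium quantum spin systems?" arXiv:math-ph/0107010 (2001).

[20] B. Simon. *Trace ideals and their applications.* 2nd ed., Amer. Math. Soc., Providence, 2005.

[21] D.R. Yafaev. "On the violation of unitarity in time-dependent potential scattering." Dokl. Akad. Nauk SSSR **243**, 1150–1153 (1978).
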